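# Orbifold melting crystals and Toda reductions: a short proof by shifting $Q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takasaki proved that the two orbifold melting crystal models give solutions of the 2D Toda hierarchy whose Lax operators factorize, as $L^a=D^{-1}\bar L^{-b}=BC$ for the first model and as $L^a=BC^{-1}$, $\bar L^{-b}=DCB^{-1}$ for the second. We give a short proof. We define $B$ and $C$ as ratios of the dressing operators of the same model at the parameters $Q$ and $Q/q$. The factorization is then automatic, and one identity between triangular matrices shows that the factors have finite order. The same identity, lifted to Fock space, identifies the partition functions with the tau functions.

## 1. Introduction

### Known results

Nakatsu and Takasaki [NT] related the melting crystal model to the 1D Toda hierarchy. Takasaki then treated a model with two $q$-parameters [T09] and the resolved conifold model [T13]. The general result is in [T15], and concerns two models labelled by positive integers $a,b$.

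Theorems 1 and 2 of [T15] identify their partition functions with tau functions of the 2D Toda hierarchy. The main result, Theorem 3, says that the Lax operators have the factorized forms above at all times. The first model therefore solves the bigraded Toda hierarchy [C]. The second solves the rational reduction of Brini, Carlet, Romano and Rossi [BCRR].

To my knowledge, the proof in [T15] is the only one for general $(a,b)$. The later survey [T18] treats $a=b=1$ by the same method. That proof handles the two models separately and has three stages.

1. Three families of "shift symmetries" of the quantum torus algebra, taken from [NT, T13], move the potentials through the $a+b$ vertex operators one at a time.
2. The Lax operators are computed at time zero and rearranged into factorized form.
3. An invariance theorem [BCRR, Theorem 2.1] carries this form to all times. Its proof constructs commuting flows on pairs $(B,C)$, using fractional powers and zero-curvature equations. The first model needs an analogue, whose proof [T15] describes as parallel.

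### What is new

We prove all three theorems of [T15], for both models at once.

* **The factors come from the shift $Q\mapsto Q/q$.** Formula (3) below gives $B$ and $C$ at all times, whereas [T15] gives formulas only at time zero. Its proof takes a few lines and replaces stages 2 and 3. No invariance theorem or differential equation is used.
* **Stage 1 follows from the same matrix identity.** We lift that identity to Fock space once, and a scaling argument fixes the resulting constant. The quantum torus algebra and the induction over vertex operators are not needed.

Several ingredients are due to others. Lemma 1 is an elementary quantum dilogarithm computation of the kind found in [T13, §5] and [T15, §6]. Lemma 2 is the net effect of the shift symmetries. The idea of writing the factors as ratios of the dressing operators of two Toda solutions is from [BCRR, §2.3]. The new point is that here the second solution is the same crystal model with $Q$ shifted.

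We quote none of these results. We use only the textbook fermion formalism, recalled in §5, and the general factorization problem of the Toda hierarchy, whose solution is reproved in the Appendix. Both are also background in [T15].

## 2. Statements

### The Toda hierarchy

Define $\mathbb Z\times\mathbb Z$ matrices by $\Delta e_n=ne_n$ and $\Lambda e_n=e_{n-1}$. Then
$$\Lambda f(\Delta)=f(\Delta+1)\Lambda,\qquad f(\Lambda)\,c^\Delta=c^\Delta f(c\Lambda).$$
Let $\mathcal D_-$ (respectively $\mathcal D_+$) be the ring of series $\sum d_n\Lambda^n$ with diagonal coefficients and $n$ bounded above (respectively below). Their intersection consists of the *banded* matrices.

The times $t_k,\bar t_k$ ($k\ge1$) are formal variables. Time-dependent matrices are power series in them with coefficients in $\mathcal D_-$ or $\mathcal D_+$. Put $\xi=\sum t_k\Lambda^k$ and $\bar\xi=\sum\bar t_k\Lambda^{-k}$.

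A generating matrix $U=U_-U_+$, given by invertible lower and upper triangular factors, determines a Toda solution through the factorization problem $e^\xi Ue^{-\bar\xi}=W^{-1}\bar W$. We write this in the form that involves no infinite sums:
$$G:=We^{\xi}U_-=\bar We^{\bar\xi}U_+^{-1}. \tag{1}$$
Here $W$ is lower unitriangular, and $\bar W$ is upper triangular and invertible.

Problem (1) has a unique solution. It is the solution of the Sato equations whose initial values are the Gauss factors of $U$. Its Lax operators are $L=W\Lambda W^{-1}$ and $\bar L=\bar W\Lambda\bar W^{-1}$. In the notation of §5, its tau function is
$$\tau(s,t,\bar t)=\langle s|e^{\sum t_kJ_k}\,g\,e^{-\sum\bar t_kJ_{-k}}|s\rangle,\qquad g=\widehat U_-\widehat U_+ . \tag{2}$$
For these facts see [T84, Tb] or the Appendix.

By (1), $G$ has banded coefficients and its constant term is an invertible diagonal matrix. So $G$ has an inverse with banded coefficients, which is its inverse over both $\mathcal D_-$ and $\mathcal D_+$.

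### The models

Fix $a,b\ge1$, a number $0<|q|<1$ with a value of $\log q$, and nonzero parameters $p_1,\dots,p_a$, $r_1,\dots,r_b$, $Q$. Let $\epsilon=1$ for the first model and $\epsilon=-1$ for the second. Put
$$\alpha=\prod_{i=1}^a(-p_i),\qquad \bar\alpha=\prod_{j=1}^b(-\epsilon r_j),\qquad E_q(z)=\exp\sum_{k\ge1}\frac{q^{k/2}z^k}{k(1-q^k)} .$$
The power series $E_q$ also makes sense with $q^{-1}$ in place of $q$, and
$$E_q(z)=\prod_{n\ge1}(1-q^{n-1/2}z)^{-1},\qquad E_{q^{-1}}(-z)=\prod_{n\ge1}(1+q^{n-1/2}z).$$
Write $E(z)=E_q(z)$ and $\bar E(z)=E_{q^\epsilon}(\epsilon z)$, and define
$$K=q^{\Delta^2/2a}\prod_iE(p_i^{-1}\Lambda^{-1}),\qquad X=\prod_iE(p_i\Lambda),$$
$$Y=\prod_j\bar E(r_j\Lambda^{-1}),\qquad \bar K=\Big(\prod_j\bar E(r_j^{-1}\Lambda)\Big)q^{\epsilon\Delta^2/2b}.$$

Takasaki's generating matrix is $KXQ^\Delta Y\bar K$; §6 translates his notation. Its triangular factors are
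$$U_-(Q)=KY_Q,\qquad U_+(Q)=XQ^\Delta\bar K,$$
where $Y_Q=Q^\Delta YQ^{-\Delta}=\prod_j\bar E(Qr_j\Lambda^{-1})$. Let $W_Q,\bar W_Q,G_Q$ be the corresponding solution of (1), with Lax operators $L,\bar L$.

**Theorem 1** ([T15, Theorem 3], with explicit factors). *At all times,*
$$\begin{aligned}
B_Q&:=W_Q\Lambda^aW_{Q/q}^{-1}=\alpha^{-1}\,\bar W_Q\bar W_{Q/q}^{-1},\\
C_Q&:=W_QW_{q^\epsilon Q}^{-1}=\bar\alpha\,\bar W_Q\Lambda^{-b}\bar W_{q^\epsilon Q}^{-1}.
\end{aligned}\tag{3}$$
*These operators have the form*
$$B_Q=\Lambda^a+\beta_1\Lambda^{a-1}+\dots+\beta_a,\qquad C_Q=1+\gamma_1\Lambda^{-1}+\dots+\gamma_b\Lambda^{-b}, \tag{4}$$
*with diagonal coefficients and $\beta_a,\gamma_b$ invertible. Put $D=\alpha^\epsilon/\bar\alpha$.*

*(i) For the first model, $L^a=D^{-1}\bar L^{-b}=B_QC_{Q/q}$. So it solves the bigraded Toda hierarchy of bi-degree $(a,b)$.*

*(ii) For the second model, $L^a=B_QC_Q^{-1}$ and $\bar L^{-b}=DC_QB_Q^{-1}$, where $C_Q^{-1}$ is the lower triangular inverse and $B_Q^{-1}$ the upper triangular one. So it solves the rational reduction of bi-degree $(a,b)$.*

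The next theorem connects these solutions with the crystal partition functions. For a partition $\lambda$ and integers $s$ and $k\ne0$, let
$$c_k=\frac{q^k}{1-q^k},\qquad \Phi_k(\lambda,s)=\sum_{i\ge1}\big(q^{k(\lambda_i+s-i+1)}-q^{k(s-i+1)}\big)+c_k(1-q^{ks}).$$
Let $x=(p_iq^{n-1/2})_{i\le a,\,n\ge1}$ and $y=(r_jq^{n-1/2})_{j\le b,\,n\ge1}$. Let $\lambda^\epsilon$ be $\lambda$ if $\epsilon=1$, and the conjugate partition if $\epsilon=-1$. With $s_\lambda$ the Schur function, set
$$Z(s,t,\bar t)=\sum_\lambda s_\lambda(x)s_{\lambda^\epsilon}(y)\,Q^{|\lambda|+s(s+1)/2}\exp\sum_{k\ge1}\big(t_k\Phi_k(\lambda,s)+\bar t_k\Phi_{\epsilon k}(\lambda,s)\big).$$
In the notation of [T15], this is $Z_{a,b}(s,t+\bar t)$ for $\epsilon=1$ and $Z'_{a,b}(s,t,\bar t)$ for $\epsilon=-1$. Finally, put
$$\sigma=\frac{s(s+1)(2s+1)}6,\qquad \mathsf M(z)=\prod_{n\ge1}(1-zq^n)^{-n},\qquad \Pi=\prod_{i,j}\mathsf M(\epsilon Qp_ir_j)^\epsilon .$$

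**Theorem 2** ([T15, Theorems 1 and 2]). *Let $T_{ak}=\alpha^kt_k$ and $\bar T_{bk}=\bar\alpha^k\bar t_k$, and let the other components of $T,\bar T$ be zero. As power series in $Q$ and the times,*
$$Z(s,t,\bar t)=\Pi\;q^{-\frac{\sigma}{2a}-\frac{\epsilon\sigma}{2b}}\;e^{\sum_k(c_kt_k+c_{\epsilon k}\bar t_k)}\;\tau(s,T,-\bar T). \tag{5}$$
*For the first model, moreover, $\alpha^kJ_{ak}\,g=\bar\alpha^k g\,J_{-bk}$ for all $k\ge1$.*

## 3. The matrix identity

**Lemma 1.** *Let $u(z)=\prod_i(1-q^{-1/2}p_iz)$ and $v(z)=\prod_j(1-\epsilon q^{\epsilon/2}r_jz)$. Then*
$$\alpha K^{-1}\Lambda^aK=Xq^\Delta X^{-1}=u(\Lambda)\,q^\Delta, \tag{6}$$
$$\bar\alpha\bar K\Lambda^{-b}\bar K^{-1}=Y^{-1}q^{\epsilon\Delta}Y=v(\Lambda^{-1})\,q^{\epsilon\Delta}. \tag{7}$$

*Proof.* The definition of $E$ gives $E(qz)=(1-q^{1/2}z)E(z)$. Hence
$$Xq^\Delta X^{-1}=q^\Delta\prod_i(1-q^{1/2}p_i\Lambda)=u(\Lambda)q^\Delta .$$
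Since $q^{-\Delta^2/2a}\Lambda^aq^{\Delta^2/2a}=q^\Delta(q^{1/2}\Lambda)^a$, we also have
$$K^{-1}\Lambda^aK=q^\Delta(q^{1/2}\Lambda)^a\prod_i\frac{E(p_i^{-1}\Lambda^{-1})}{E(q^{-1}p_i^{-1}\Lambda^{-1})}=q^\Delta\prod_i(q^{1/2}\Lambda-p_i^{-1}).$$
Multiplying by $\alpha$ proves (6).

The computation is equally valid with $q^{-1}$ in place of $q$. Replace $(a,p_i,q)$ by $(b,\epsilon r_j,q^\epsilon)$ and transpose. This turns $K,X,\alpha$ into $\bar K,Y,\bar\alpha$, and (6) into (7). ∎

## 4. Proof of Theorem 1

Since $e^\xi$ and $e^{\bar\xi}$ commute with $\Lambda$, equation (1) gives, for all $Q,Q'$ and $m$,
$$\begin{aligned}
W_Q\Lambda^mW_{Q'}^{-1}&=G_Q\,\big[U_-(Q)^{-1}\Lambda^mU_-(Q')\big]\,G_{Q'}^{-1},\\
\bar W_Q\Lambda^m\bar W_{Q'}^{-1}&=G_Q\,\big[U_+(Q)\Lambda^mU_+(Q')^{-1}\big]\,G_{Q'}^{-1}.
\end{aligned}$$
To prove (3), it is therefore enough to compare the brackets, which do not depend on time.

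By (6) and $q^\Delta Y_{Q/q}=Y_Qq^\Delta$,
$$\begin{aligned}
\alpha\,U_-(Q)^{-1}\Lambda^aU_-(Q/q)&=Y_Q^{-1}u(\Lambda)Y_Q\,q^\Delta=u(\Lambda)q^\Delta,\\
U_+(Q)U_+(Q/q)^{-1}&=Xq^\Delta X^{-1}=u(\Lambda)q^\Delta .
\end{aligned}$$
By (7),
$$\begin{aligned}
U_-(Q)^{-1}U_-(q^\epsilon Q)&=Q^\Delta\,(Y^{-1}q^{\epsilon\Delta}Y)\,q^{-\epsilon\Delta}Q^{-\Delta}=v(Q\Lambda^{-1}),\\
\bar\alpha\,U_+(Q)\Lambda^{-b}U_+(q^\epsilon Q)^{-1}&=X\,v(Q\Lambda^{-1})\,X^{-1}=v(Q\Lambda^{-1}).
\end{aligned}$$
This proves (3).

The first expression for $B_Q$ in (3) is $\Lambda^a$ plus lower powers of $\Lambda$. The second has no negative powers and has an invertible coefficient of $\Lambda^0$. Likewise, the first expression for $C_Q$ is $1$ plus negative powers, while the second starts at $\Lambda^{-b}$ with an invertible coefficient. This is (4).

It remains to multiply the expressions in (3), whereupon the dressing operators at $Q/q$ cancel. For $\epsilon=1$, the unbarred and barred expressions give
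$$B_QC_{Q/q}=L^a,\qquad B_QC_{Q/q}=\alpha^{-1}\bar\alpha\,\bar L^{-b}.$$
For $\epsilon=-1$, they give
$$B_QC_Q^{-1}=L^a,\qquad C_QB_Q^{-1}=\alpha\bar\alpha\,\bar L^{-b}.$$
These are (i) and (ii). ∎

**Remark.** Each product above is taken within one of the two rings $\mathcal D_\pm$. This matters, because mixed products need not be associative. For example, (6) does not imply $\alpha\Lambda^aKX=KXq^\Delta$: for $a=p_1=1$ and $0<q<1$, the entries of $KX$ are positive while $\alpha=-1$. The Fock space analogue does hold, because there the sums are finite. This is Lemma 2 below.

## 5. Proof of Theorem 2

### Standard facts

We recall the free fermion formalism [MJD, AZ]. Fock space has the basis
$$|\lambda,s\rangle=e_{s+\lambda_1}\wedge e_{s+\lambda_2-1}\wedge\cdots,$$
where $s$ is the charge, and $|s\rangle=|\emptyset,s\rangle$. We identify operators with their matrices in this basis. Let $\psi_n=e_n\wedge{}$, and let $\psi_n^*$ be its transpose.

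**(F1)** An invertible triangular matrix $M$ has a lift $\widehat M$ whose entries are its semi-infinite minors. (Delete the indices $\le-N$, divide the minor by $\prod_{-N<n\le0}M_{nn}$, and take $N$ large.) Lifting is multiplicative on each triangular group and commutes with transposition. The lift is row-finite if $M$ is lower triangular, and column-finite if $M$ is upper triangular. Laplace expansion gives $\psi_m^*\widehat M=\sum_nM_{mn}\widehat M\psi_n^*$.

**(F2)** For banded $A$, the operator $d(A)=\sum A_{mn}{:}\psi_m\psi_n^*{:}$ is row-finite and column-finite. If $MAM^{-1}$ is also banded, then $\widehat M\,d(A)\,\widehat M^{-1}-d(MAM^{-1})$ commutes with all $\psi_n,\psi_n^*$. It is therefore a scalar, the same in every charge.

**(F3)** For $k\neq0$, the operators $J_k=d(\Lambda^k)$ have entries independent of the charge, and $[J_k,J_l]=k\delta_{k+l,0}$. The lift of $\exp\sum_{k>0}z_k\Lambda^{\pm k}/k$ is $\exp\sum_{k>0}z_kJ_{\pm k}/k$. The entry $\langle s|\exp(\sum_{k>0} z_kJ_k/k)|\lambda,s\rangle$ is the Schur function $s_\lambda$ with power sums $z_k$.

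Directly from the definitions, $H_k=d(q^{k\Delta})$ and $Q^{L_0}=\widehat{Q^\Delta}$ are diagonal, with eigenvalues $\Phi_k(\lambda,s)$ and $Q^{|\lambda|+s(s+1)/2}$. The lift of $q^{c\Delta^2}$ multiplies $|s\rangle$ by $q^{c\sigma}$.

### Lifting Lemma 1

Put $V=\widehat K\widehat X$ and $\bar V=\widehat Y\widehat{\bar K}$. Their entries are finite sums, by (F1).

**Lemma 2.** *For $k\ge1$,*
$$\alpha^kJ_{ak}V=V(H_k-c_k),\qquad \bar\alpha^k\bar VJ_{-bk}=(H_{\epsilon k}-c_{\epsilon k})\bar V .$$

*Proof.* By the $k$-th power of (6) and (F2), the operators
$$S=\alpha^k\widehat K^{-1}J_{ak}\widehat K,\qquad S'=\widehat X(H_k-c_k)\widehat X^{-1}$$
differ by a scalar $c$.

For each of them, the block of charge $s$ is $q^{ks}$ times the block of charge $0$. To see this, note that the lifts of the factors $E(\cdot)$ do not depend on the charge, by (F3). For $S'$, the claim follows because $\Phi_k(\lambda,s)-c_k$ is proportional to $q^{ks}$. For $S$, the operator $J_{ak}$ moves one particle from a site $n+ak$ to the site $n$. Conjugation by the lift of $q^{\Delta^2/2a}$ weights this move by $q^{kn+ak^2/2}$, and changing the charge from $0$ to $s$ adds $s$ to $n$.

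Hence $c=q^kc$, so $c=0$ and $S=S'$. Multiply on the left by the row-finite $\widehat K$ and on the right by the column-finite $\widehat X$. All sums are finite, and we obtain the first identity. The second follows by the substitution and transposition used in Lemma 1. ∎

### Conclusion

The commutation relations in (F3) give $\widehat X\widehat Y_Q=\Pi\,\widehat Y_Q\widehat X$, because
$$\log\Pi=\epsilon\sum_{i,j}\sum_{k\ge1}\frac{(\epsilon Qp_ir_j)^k\,q^k}{k(1-q^k)^2}.$$
Therefore
$$\Pi\,g=V\,Q^{L_0}\,\bar V . \tag{8}$$
The sum over intermediate partitions in (8) is finite at each order in $Q$.

Insert (8) in (2) and apply Lemma 2:
$$\Pi\,\tau(s,T,-\bar T)=\langle s|\,V\,Q^{L_0}\,e^{\sum_k\left(t_k(H_k-c_k)+\bar t_k(H_{\epsilon k}-c_{\epsilon k})\right)}\,\bar V\,|s\rangle .$$
The operator between $V$ and $\bar V$ is diagonal. By the triangularity of $K$ and $\bar K$, and by (F3),
$$\langle s|V|\lambda,s\rangle=q^{\frac{\sigma}{2a}}s_\lambda(x),\qquad \langle\lambda,s|\bar V|s\rangle=q^{\frac{\epsilon\sigma}{2b}}s_{\lambda^\epsilon}(y).$$
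For $\epsilon=-1$ we used that multiplying the $k$-th power sum by $(-1)^{k-1}$ conjugates $\lambda$. Summing over $\lambda$ gives (5).

If $\epsilon=1$, then (8) and Lemma 2 show that $\alpha^kJ_{ak}g$ and $\bar\alpha^kgJ_{-bk}$ both equal $\Pi^{-1}VQ^{L_0}(H_k-c_k)\bar V$. ∎

## 6. Takasaki's notation

This section checks that Theorems 1 and 2 contain the statements of [T15]. Write $Q_0$ for the parameter called $Q$ there, and put $\Theta=E(\Lambda^{-1})E(\Lambda)$ and $\bar\Theta=\bar E(\Lambda^{-1})\bar E(\Lambda)$. His matrices $U$ (for $\epsilon=1$) and $U'$ (for $\epsilon=-1$) are
$$q^{\Delta^2/2a}\,\Theta P_1^\Delta\Theta\cdots P_{a-1}^\Delta\Theta\;Q_0^\Delta\;\bar\Theta R_{b-1}^\Delta\bar\Theta\cdots R_1^\Delta\bar\Theta\,q^{\epsilon\Delta^2/2b}.$$
Set
$$p_i=(P_1\cdots P_{i-1})^{-1},\qquad r_j=(R_1\cdots R_{j-1})^{-1},\qquad Q=Q_0\prod_iP_i\prod_jR_j .$$

Move every $P_i^\Delta$ and $R_j^\Delta$ to the middle and sort the commuting series in $\Lambda^{\pm1}$. The result is $KXQ^\Delta Y\bar K$. At time zero, (1) gives $W=q^{\Delta^2/2a}U_-^{-1}$ and $\bar W=q^{\Delta^2/2a}U_+$, which are his initial dressing operators. So the solutions in Theorem 1 are his, and $D$ is his constant $D$ or $D'$.

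With these parameters, $Z$ is his fermionic expression for the partition function, and $\alpha^k,\bar\alpha^k$ are his rescalings of the times. In Fock space, the same sorting turns his generating operator into $\mu VQ^{L_0}\bar V=\mu\Pi g$, where by (F3)
$$\mu=\prod_{i<j}\mathsf M(p_i/p_j)\prod_{i<j}\mathsf M(r_i/r_j).$$
Thus $\Pi\tau$ is $\mu^{-1}$ times his tau function, and (5) has exactly his prefactors. For $\epsilon=1$, setting $\bar t=0$ or $t=0$ in (5) gives the two formulas of his Theorem 1. The case $\epsilon=-1$ is his Theorem 2.

## Appendix. The factorization problem

For completeness we prove the standard facts about (1) stated in §2. Nothing here is specific to the crystal models.

**Existence and the tau function.** Put $M=e^\xi U_-$ and $N=U_+e^{-\bar\xi}$. Lift them factor by factor, so that $\tau(s)=\langle s|\widehat M\widehat N|s\rangle$. This series has nonzero constant term. Define a matrix $F$ by
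$$F_{ns}=\langle s-1|\widehat M\psi_n^*\widehat N|s\rangle/\tau(s).$$
For each monomial in the times, $\langle s-1|\widehat M$ and $\widehat N|s\rangle$ have finite support, and hence so does each column of $F$. By (F1),
$$(MF)_{ms}=\frac{\langle s-1|\psi_m^*\widehat M\widehat N|s\rangle}{\tau(s)},\qquad (N^{-1}F)_{ms}=\frac{\langle s-1|\widehat M\widehat N\psi_m^*|s\rangle}{\tau(s)} .$$
The first matrix is lower unitriangular. The second is upper triangular, with diagonal entries $\tau(s-1)/\tau(s)$. Call them $W^{-1}$ and $\bar W^{-1}$.

Then $F=M^{-1}W^{-1}=N\bar W^{-1}$. So $F$ has banded coefficients and an invertible diagonal constant term, and inverting it gives (1).

With $[z]=(z,z^2/2,z^3/3,\dots)$, (F3) rewrites the two formulas above as
$$\sum_{j\ge0}(W^{-1})_{s+j,s}\,z^j=\frac{\tau(s,t+[z],\bar t)}{\tau(s,t,\bar t)},\qquad \sum_{j\ge0}(\bar W^{-1})_{s-j,s}\,z^j=\frac{\tau(s-1,t,\bar t+[z])}{\tau(s,t,\bar t)} .$$
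These are the usual relations between the dressing operators and the tau function.

**Uniqueness.** For two solutions, $G_1G_2^{-1}=W_1W_2^{-1}=\bar W_1\bar W_2^{-1}$ is both lower unitriangular and upper triangular. It is therefore $1$.

**The Sato equations.** Computing $(\partial G)G^{-1}$ from both sides of (1) gives
$$(\partial_{t_k}W)W^{-1}+L^k=(\partial_{t_k}\bar W)\bar W^{-1},\qquad (\partial_{\bar t_k}W)W^{-1}=(\partial_{\bar t_k}\bar W)\bar W^{-1}+\bar L^{-k}.$$
The strictly lower and the upper triangular parts of these identities are the Sato equations. They determine all Taylor coefficients of $W$ and $\bar W$ from the initial values.
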